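\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathrm U}
\newcommand{\D}{\mathrm D}
\newcommand{\Tf}{\mathrm{Tf}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\dprk}{\mathrm{dp}}

\begin{document}

\title{A short computation of the dp-rank of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

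\begin{abstract}
A short proof is given of the equation of Halevi and Palac\'in for the dp-rank of an abelian group. It is shown that the dp-rank is the independence number of an explicit graph whose vertices are groups of the form $\Z(p^n)$, $\Z_{(p)}$, $\Z(p^\infty)$ and $\Q$. All abelian groups are treated at once, and the only results used from their model theory are Szmielew's theorem and the Baur--Monk quantifier elimination.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Szmielew \cite{Szm}, the first-order theory of an abelian group is determined by a list of numerical invariants. Halevi and Palac\'in \cite{HP} expressed the dp-rank of the group in terms of these invariants. The aim of this note is to give a short proof of their result.

The dp-rank, which goes back to Shelah \cite{She}, counts the independent ways in which a single element can be constrained by parameters. For abelian groups, the first computations are due to Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko \cite{ADHMS}, in the setting of vc-density. They settled the case of finite exponent and listed the dp-minimal groups. The proof in \cite{HP} builds on both results. It treats torsion-free groups, divisible torsion groups, groups of finite exponent and torsion groups of unbounded length separately. Then, as the dp-rank is not additive on direct sums, it combines the patterns found in the summands by a further study of cases.

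To state the result, let $A$ be an abelian group. For a prime $p$ and $n\ge 0$ put
\begin{align*}
\U(p,n;A)&=\left|(p^nA)[p]/(p^{n+1}A)[p]\right|,\\
\D(p,n;A)&=\left|(p^nA)[p]\right|,\\
\Tf(p,n;A)&=\left|p^nA/p^{n+1}A\right|.
\end{align*}
Here and below all infinite values are written $\infty$. The last two invariants are non-increasing in $n$, and their eventual values are denoted by $\D(p;A)$ and $\Tf(p;A)$. We shall need the sets
\begin{align*}
\cU_p&=\{n:\U(p,n;A)=\infty\}, & \cT&=\{p:\Tf(p;A)=\infty\},\\
\cL&=\{p:\U(p,n;A)>1\text{ for infinitely many }n\}, & \cD&=\{p:\D(p;A)=\infty\}.
\end{align*}
Thus $\cL$ is the set of primes at which $A$ has unbounded length. For a set $I$ of integers, let $d(I)$ be the supremum of the sizes of the finite subsets of $I$ containing no two consecutive integers.

\begin{theorem}[{\cite[Theorem 1.1]{HP}}]\label{T:Cases}
The dp-rank of an abelian group $A$ is given as follows.
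\begin{enumerate}
\item If $A$ is non-trivial and torsion-free, then
\[\dprk(A)=\max\{1,|\cT|\}.\]
\item If $A$ has finite exponent, then
\[\dprk(A)=\sum_p d(\cU_p).\]
\item If $A$ has unbounded exponent and $\cL=\emptyset$, then
\[\dprk(A)=\sum_p d(\cU_p)+\max\{1,|\cT|,|\cD|\}.\]
\item If $\cL\neq\emptyset$, then
\[\dprk(A)=\sum_p d(\cU_p)+|\cL|+\max\{|\cT\setminus\cL|,|\cD\setminus\cL|\}.\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HP}, the sets $\cU_p$ and $\cL$ are called $\U_{\ge\aleph_0}(p;A)$ and $\U_{\ge\aleph_0}(A)$. The sets $\Tf_{\ge\aleph_0}(A)$ and $\D_{\ge\aleph_0}(A)$ are introduced there as $\cT$ and $\cD$, but in the proofs they are read off a strict Szmielew group, which gives $\cT\setminus\cL$ and $\cD\setminus\cL$. The difference matters only in (4), where the second reading is the correct one: the group $\bigoplus_{n}\Z(p^n)$ has dp-rank $1$ and $\cT=\cD=\cL=\{p\}$. Also, case (4) is worded there for every prime but proved for some prime, as stated above.
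\end{remark}

We obtain the four cases from one equation, which needs no finiteness assumption. Let $\epsilon$ be $0$ if $A$ has finite exponent and $1$ otherwise.

\begin{theorem}\label{T:Main}
Every abelian group $A$ satisfies
\[
\dprk(A)=\sum_p d(\cU_p)+\max\{\epsilon,|\cT|,|\cD|\}.
\]
\end{theorem}

The idea is to compare elements, rather than ranks, of the groups $\Z(p^n)$, $\Z_{(p)}$, $\Z(p^\infty)$ and $\Q$. After the preliminaries of Section \ref{s:prelim}, we translate the dp-rank in Section \ref{s:dp} into a statement about infinite indices of definable subgroups. In Section \ref{s:test} we show that each such index is detected by a single element in one of these four kinds of groups, and we determine when several such elements can be separated from each other. The obstruction is a homomorphism carrying one of them to another. Section \ref{s:main} deduces the theorems.

Several ingredients have earlier sources. Proposition \ref{P:dp} is a special case of \cite[Proposition 3.3]{HP}, and the pattern built in its proof is that of \cite[Proposition 4.5]{CKS}; we prove it in full. Discarding the finite indices of a module amounts to passing to the unlimited part of its theory, see \cite[Chapter 4]{Prest}, and testing pairs of formulas on indecomposable modules is the method of Ziegler \cite{Zie}. The function $d$ comes from \cite[Theorem 5.1]{ADHMS}, where it arises from an ordered set of join-irreducible subgroups. Our comparison of elements plays the role of that order. None of these results is assumed below.

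\section{Preliminaries on abelian groups}\label{s:prelim}

Groups are abelian, written additively, and considered in the pure language of groups. We write $A[m]$ for the kernel of multiplication by $m$, and $A^{(\omega)}$ for the direct sum of countably many copies of $A$. The groups $\Z(p^n)$, $\Z(p^\infty)$ and $\Z_{(p)}$ are the cyclic group of order $p^n$, the Pr\"ufer $p$-group, and the group of rationals with denominator prime to $p$.

\subsection{Positive primitive formulas}
A \emph{p.p.\ formula} is an existentially quantified finite system of homogeneous linear equations over $\Z$. An example is $r\mid sx$, that is, $\exists y\,(ry=sx)$. It is immediate that p.p.\ formulas define subgroups, are preserved by homomorphisms and commute with direct sums. Moreover, if $\theta(x,\bar y)$ is p.p., then each set $\theta(A,\bar b)$ is empty or a coset of $\theta(A,\bar 0)$. For p.p.\ formulas $\varphi(x)$ and $\psi(x)$ we write
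\[
[\varphi:\psi]_A=[\varphi(A):\varphi(A)\cap\psi(A)].
\]
This index depends only on the theory of $A$.

\begin{fact}[Baur--Monk, see {\cite[Corollary A.1.2]{Hodges}}]\label{F:BM}
Modulo the complete theory of an abelian group, every formula is equivalent to a boolean combination of p.p.\ formulas.
\end{fact}

\subsection{Szmielew invariants}
Each of $\U(p,n;A)$, $\D(p,n;A)$, $\Tf(p,n;A)$ and $|mA|$ has the form $[\varphi:\psi]_A$. We use Szmielew's theorem in the formulation of Eklof and Fisher.

\begin{fact}[\cite{Szm,EF}]\label{F:Szm}
Two abelian groups are elementarily equivalent if and only if they have the same invariants $\U(p,n;-)$, $\D(p;-)$ and $\Tf(p;-)$ for all $p$ and $n$, and either both or neither have finite exponent.
\end{fact}

Multiplication by $p$ maps $p^nA/p^{n+1}A$ onto $p^{n+1}A/p^{n+2}A$, and its kernel is the image of $(p^nA)[p]$. This gives the first of the following identities, and the second is clear:
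\begin{equation}\label{E:rec}
\begin{aligned}
\Tf(p,n;A)&=\U(p,n;A)\cdot\Tf(p,n+1;A),\\
\D(p,n;A)&=\U(p,n;A)\cdot\D(p,n+1;A).
\end{aligned}
\end{equation}
Hence both sequences are indeed non-increasing, and
\begin{equation}\label{E:L}
\cL\subseteq\cT\cap\cD.
\end{equation}

\section{dp-rank and definable subgroups}\label{s:dp}

We work in a sufficiently saturated elementary extension $M$ of $A$ and define the dp-rank as in \cite{HP}.

\begin{definition}
An \emph{inp-pattern of depth $k$} consists of formulas $\chi_i(x,\bar y_i)$, with $x$ a single variable, and tuples $\bar b_{i,n}$, for $i<k$ and $n<\omega$, such that:
\begin{itemize}
\item each row $\{\chi_i(x,\bar b_{i,n})\}_{n<\omega}$ is $r$-inconsistent for some $r<\omega$;
\item for each $\eta:k\to\omega$, the path $\{\chi_i(x,\bar b_{i,\eta(i)})\}_{i<k}$ is consistent.
\end{itemize}
The \emph{dp-rank} $\dprk(A)$ is the supremum of the depths of such patterns.
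\end{definition}

By Ramsey's theorem and compactness, the rows of a pattern may be taken \emph{mutually indiscernible}, that is, each is indiscernible over the others; see \cite[Lemma 4.2]{Simon}.

\begin{proposition}\label{P:dp}
We have $\dprk(A)\ge k$ if and only if there are p.p.\ formulas $\varphi_0(x),\dots,\varphi_{k-1}(x)$ such that
\[
\Big[\bigwedge_{j\ne i}\varphi_j:\varphi_i\Big]_A=\infty\quad\text{for every }i<k,
\]
where the empty conjunction is $x=x$.
\end{proposition}

\begin{proof}
Given such formulas, choose for each $i$ elements $(a_{i,n})_{n<\omega}$ of $\bigcap_{j\ne i}\varphi_j(A)$ lying in distinct cosets of $\varphi_i(A)$. The rows $\{\varphi_i(x-a_{i,n})\}_{n<\omega}$ are $2$-inconsistent, and the path $\eta$ is realized by $\sum_i a_{i,\eta(i)}$.

Conversely, take a pattern of depth $k$ with mutually indiscernible rows, and let $c$ realize the path $\eta=0$. For each $i$, the element $c$ fails some formula in row $i$. So by Fact \ref{F:BM} there are a p.p.\ formula $\theta_i(x,\bar y_i)$ and indices $s_i,t_i$ such that $\theta_i(c,\bar b_{i,s_i})$ holds and $\theta_i(c,\bar b_{i,t_i})$ does not. Put $\varphi_i(x)=\theta_i(x,\bar 0)$. By indiscernibility, the sets $\theta_i(M,\bar b_{i,n})$ for $n<\omega$ are non-empty and pairwise distinct, so they are distinct cosets of $\varphi_i(M)$. As row $i$ is indiscernible over the other rows, each of them meets
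\[
\bigcap_{j\ne i}\theta_j(M,\bar b_{j,s_j})=c+\bigcap_{j\ne i}\varphi_j(M).
\]
Thus $\bigcap_{j\ne i}\varphi_j(M)$ meets infinitely many cosets of $\varphi_i(M)$, as required.
\end{proof}

\begin{remark}
The dp-rank is often defined by ict-patterns, in which each path is consistent with the negations of all the other formulas of the array. The same proof applies to that definition.
\end{remark}

\section{Test groups}\label{s:test}

\subsection{Detecting infinite indices}
We first replace $A$ by a list of much simpler groups.

\begin{definition}
The \emph{test groups} of $A$ are
\[
\Z(p^{n+1})\text{ for }n\in\cU_p,\qquad \Z_{(p)}\text{ for }p\in\cT,\qquad \Z(p^\infty)\text{ for }p\in\cD,
\]
together with $\Q$ if $\epsilon=1$.
\end{definition}

\begin{proposition}\label{P:test}
Let $\varphi(x)$ and $\psi(x)$ be p.p.\ formulas. Then $[\varphi:\psi]_A=\infty$ if and only if some element of some test group of $A$ satisfies $\varphi\wedge\neg\psi$.
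\end{proposition}

\begin{proof}
Let $M$ be an $|A|^+$-saturated elementary extension of $A$, and set $B=M/A$.

\begin{claim}
For all p.p.\ formulas $\varphi(x)$ and $\psi(x)$, the index $[\varphi:\psi]_B$ is $\infty$ if $[\varphi:\psi]_A=\infty$, and is $1$ otherwise.
\end{claim}

\begin{proof}[Proof of the Claim]
Write $\varphi(x)$ as $\exists\bar y\,f(x,\bar y)=\bar 0$, with $f$ a tuple of linear forms. If $c+A\in\varphi(B)$, then $f(c,\bar e)$ lies in $A$ for some $\bar e$ in $M$. Since $A\preceq M$, there are $c',\bar e'$ in $A$ with $f(c',\bar e')=f(c,\bar e)$, and so $c-c'\in\varphi(M)$. Hence $\varphi(B)$ is the image of $\varphi(M)$, and likewise for $\psi$. We may assume that $\psi$ implies $\varphi$, and then, as $\varphi(M)\cap A=\varphi(A)$,
\[
\varphi(B)/\psi(B)\cong\varphi(M)/(\psi(M)+\varphi(A)).
\]
If $[\varphi:\psi]_A$ is finite, then $\varphi(A)$ meets every coset of $\psi(M)$ in $\varphi(M)$, so this quotient is trivial. Otherwise there are more than $|A|\ge\aleph_0$ such cosets by saturation, so it is infinite.
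\end{proof}

Let $S$ be the direct sum of the groups $G^{(\omega)}$, where $G$ ranges over the test groups. Then $[\varphi:\psi]_S$ is $\infty$ if $\varphi\wedge\neg\psi$ is satisfied in some test group, and is $1$ otherwise. By the Claim it suffices to show that $B\equiv S$, which we do using Fact \ref{F:Szm}. All the invariants of both groups are $1$ or $\infty$.

By the Claim, the invariants $\U(p,n;B)$, $\D(p;B)$ and $\Tf(p;B)$ are infinite exactly when $n\in\cU_p$, $p\in\cD$ and $p\in\cT$, respectively. The same holds for $S$. Indeed, for a test group $G$:
\begin{itemize}
\item $\U(p,n;G)>1$ if and only if $G=\Z(p^{n+1})$;
\item $\D(p,n;G)>1$ if and only if $G$ is $\Z(p^\infty)$ or $\Z(p^m)$ with $m>n$;
\item $\Tf(p,n;G)>1$ if and only if $G$ is $\Z_{(p)}$ or $\Z(p^m)$ with $m>n$.
\end{itemize}
The finite test groups affect the limits $\D(p;S)$ and $\Tf(p;S)$ only when $\cU_p$ is infinite, and then $p$ already lies in $\cT\cap\cD$ by \eqref{E:L}.

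Finally, if $mA=0$ for some $m>0$, then $m$ annihilates $B$ and every test group. If $A$ has unbounded exponent, then $mA$ is infinite for all $m>0$, so $mB\neq0$ by the Claim, and $mS\ne 0$ because $\Q$ is a test group.
\end{proof}

\subsection{Linked groups}
The following relation defines the graph mentioned in the abstract.

\begin{definition}
Two test groups are \emph{linked} if they are equal, or they are $\Z(p^n)$ and $\Z(p^{n+1})$ for some $p$ and $n$, or one is torsion-free and the other is divisible. A set of test groups is \emph{independent} if no two distinct members are linked.
\end{definition}

\begin{lemma}\label{L:linked}
Let $G$ and $H$ be linked, and let $a\in G$ and $b\in H$ be non-zero. Then there is a homomorphism $G\to H$ sending $a$ to $b$, or a homomorphism $H\to G$ sending $b$ to $a$.
\end{lemma}

\begin{proof}
Suppose that $G$ is torsion-free and $H$ is divisible, or that $G=H=\Z(p^\infty)$ and the order of $b$ divides that of $a$. Then $a\mapsto b$ defines a homomorphism $\langle a\rangle\to H$, which extends to $G$ since $H$ is divisible. If $G=H=\Z_{(p)}$, then one of $b/a$ and $a/b$ lies in $\Z_{(p)}$, and we multiply by it.

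Up to symmetry, there remains the case $G=\Z(p^m)$ and $H=\Z(p^n)$ with $m\le n\le m+1$. Write $a=p^ig$ and $b=p^jh$ with $g$ and $h$ generators. If $i<j$, then $g\mapsto p^{j-i}h$ is well defined, because $m+j-i\ge n$, and sends $a$ to $b$. If $i\ge j$, then $h\mapsto p^{i-j}g$ is well defined, because $n\ge m$, and sends $b$ to $a$.
\end{proof}

\begin{lemma}\label{L:independent}
Let $\cS$ be a finite independent set of test groups. Then there are elements $a_G\in G$ and p.p.\ formulas $\varphi_G(x)$, for $G\in\cS$, such that $\varphi_G(a_H)$ holds in $H$ if and only if $G\ne H$.
\end{lemma}

\begin{proof}
Choose $N\ge1$ with $n\le N$ whenever $\Z(p^n)\in\cS$, and let $P$ be the product of the primes $p$ such that $\cS$ contains a $p$-group. Take the following elements and formulas. In the first row, $\Z(p^n)$ is the $t$-th smallest finite $p$-group in $\cS$, so that $1\le t\le n\le N$.
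\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
G & a_G & \varphi_G(x)\\ \hline
\Z(p^n) & p^{t-1} & p^n\mid p^{n-t}x\\
\Z_{(p)} & p^N & p^{2N+1}\mid p^Nx\\
\Z(p^\infty) & \text{an element of order }p^{N+1} & (P^{N+1}/p)\,x=0\\
\Q & 1 & P^{N+1}x=0
\end{array}
\]
In each row $a_G$ fails $\varphi_G$. We check that $\varphi_G(a_H)$ holds for $H\in\cS\setminus\{G\}$.

Suppose that $G$ is $\Z(p^n)$ or $\Z_{(p)}$. Then $\varphi_G$ holds throughout any $p$-divisible group, so we may assume that $H$ is $\Z_{(p)}$ or $\Z(p^m)$ for the same prime $p$. If $G=\Z_{(p)}$, then $H$ is finite and $p^Na_H=0$. Let then $G=\Z(p^n)$. If $H$ is larger than $G$, then $p^t$ divides $a_H$, which gives $\varphi_G(a_H)$. Otherwise $H=\Z(p^m)$ is the $s$-th smallest finite $p$-group in $\cS$ for some $s<t$. By independence $n-m\ge2(t-s)\ge t-s+1$, and so $p^{n-t}a_H=p^{n-t+s-1}=0$ in $H$.

Suppose now that $G$ is divisible. By independence $H$ is not torsion-free. So either $H$ is finite and $P^Na_H=0$, or $H=\Z(q^\infty)$ and $G=\Z(p^\infty)$ with $q\ne p$, in which case $q^{N+1}a_H=0$. Either way $\varphi_G(a_H)$ holds.
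\end{proof}

\section{The equation for the dp-rank}\label{s:main}

\begin{proposition}\label{P:graph}
The dp-rank of $A$ is the supremum of the sizes of the finite independent sets of test groups of $A$.
\end{proposition}

\begin{proof}
By Propositions \ref{P:dp} and \ref{P:test}, we have $\dprk(A)\ge k$ if and only if there are p.p.\ formulas $\varphi_i$, test groups $G_i$ and elements $a_i\in G_i$, for $i<k$, such that
\[
G_i\models\varphi_j(a_i)\quad\Longleftrightarrow\quad i\ne j.
\]
Lemma \ref{L:independent} provides these from an independent set of size $k$. Conversely, suppose that they are given. Each $a_i$ is non-zero, as it fails $\varphi_i$. For $i\ne j$, no homomorphism sends $a_i$ to $a_j$, since $a_i$ satisfies $\varphi_j$ and $a_j$ does not. By Lemma \ref{L:linked}, the groups $G_i$ are pairwise not linked. In particular they are distinct, so they form an independent set of size $k$.
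\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
A finite test group is linked only to finite test groups for the same prime, so we may count these classes separately. The finite $p$-groups of an independent set correspond to a subset of $\cU_p$ with no two consecutive integers, and they contribute $d(\cU_p)$. A set of infinite test groups is independent exactly when it is $\{\Q\}$, or consists of groups $\Z_{(p)}$, or consists of groups $\Z(p^\infty)$. These contribute $\max\{\epsilon,|\cT|,|\cD|\}$. Now apply Proposition \ref{P:graph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Cases}]
We specialize Theorem \ref{T:Main}. In (1), the sets $\cU_p$ and $\cD$ are empty and $\epsilon=1$. In (2), the sets $\cT$ and $\cD$ are empty and $\epsilon=0$. In (3), we have $\epsilon=1$. In (4), we have $\emptyset\ne\cL\subseteq\cT\cap\cD$ by \eqref{E:L}, and therefore
\[
\max\{\epsilon,|\cT|,|\cD|\}=|\cL|+\max\{|\cT\setminus\cL|,|\cD\setminus\cL|\}.\qedhere
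\]
\end{proof}

Since no finiteness was assumed, we also recover the description of the groups of finite dp-rank from \cite[Theorem 5.23]{ADHMS} and \cite[Section 5]{HP}.

\begin{corollary}
An abelian group $A$ has finite dp-rank if and only if every $\cU_p$ is finite and, for almost all primes $p$, both $A/pA$ and $A[p]$ are finite.
\end{corollary}

\begin{proof}
By \eqref{E:rec}, one of $A/pA$ and $A[p]$ is infinite if and only if $\cU_p\ne\emptyset$ or $p\in\cT\cup\cD$. So the condition says that the right-hand side in Theorem \ref{T:Main} is finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHMS}
M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson and S. Starchenko,
\emph{Vapnik--Chervonenkis density in some theories without the independence property, II},
Notre Dame J. Form. Log. \textbf{54} (2013), 311--363.

\bibitem{CKS}
A. Chernikov, I. Kaplan and P. Simon,
\emph{Groups and fields with $\mathrm{NTP}_2$},
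Proc. Amer. Math. Soc. \textbf{143} (2015), 395--406.

\bibitem{EF}
P. C. Eklof and E. R. Fisher,
\emph{The elementary theory of abelian groups},
Ann. Math. Logic \textbf{4} (1972), 115--171.

\bibitem{HP}
Y. Halevi and D. Palac\'in,
\emph{The dp-rank of abelian groups},
J. Symb. Log. \textbf{84} (2019), 957--986. References are to the version arXiv:1712.04503.

\bibitem{Hodges}
W. Hodges,
\emph{Model theory},
Encyclopedia of Mathematics and its Applications 42, Cambridge University Press, 1993.

\bibitem{Prest}
M. Prest,
\emph{Model theory and modules},
London Mathematical Society Lecture Note Series 130, Cambridge University Press, 1988.

\bibitem{She}
S. Shelah,
\emph{Strongly dependent theories},
Israel J. Math. \textbf{204} (2014), 1--83.

\bibitem{Simon}
P. Simon,
\emph{A guide to NIP theories},
Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Szm}
W. Szmielew,
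\emph{Elementary properties of Abelian groups},
Fund. Math. \textbf{41} (1955), 203--271.

\bibitem{Zie}
M. Ziegler,
\emph{Model theory of modules},
Ann. Pure Appl. Logic \textbf{26} (1984), 149--213.

\end{thebibliography}

\end{document}
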